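\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\operatorname{GL}(d,\CC)}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ws}{W^s_{loc}}
\newcommand{\Wu}{W^u_{loc}}

\title[Simplicity and critical distortion]
{Simplicity of Lyapunov spectra:\\ the critical rate of distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

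\begin{document}

\begin{abstract}
Avila and Viana proved that a pinching and twisting cocycle over a countable shift has simple Lyapunov spectrum when the invariant measure has product structure with bounded density. We replace product structure by a much weaker hypothesis: the distortion after $n$ steps, measured in relative entropy, is $o(\log n)$. In particular, the criterion holds when the oscillations of the logarithm of the Jacobian are $o(k^{-1/2})$, although conditional measures on stable sets may then be mutually singular. Both rates are optimal. In every dimension we construct a pinching and twisting cocycle, and a measure with oscillations $O(k^{-1/2})$, for which all Lyapunov exponents vanish.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and statements}

Consider an invertible transformation $f:\Sigma\to\Sigma$, an ergodic invariant probability $\mu$, and a function $A:\Sigma\to\GL$, $d\ge2$, with $\log\|A^{\pm1}\|\in L^1(\mu)$. The iterates of the corresponding linear cocycle are
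$$
A^n(x)=A(f^{n-1}x)\cdots A(fx)A(x).
$$
Write $\sigma_1\ge\cdots\ge\sigma_d$ for singular values. The \emph{Lyapunov exponents}
$$
\lambda_\ell=\lim_{n\to\infty}\frac1n\log\sigma_\ell(A^n(x)),\qquad 1\le\ell\le d,
$$
exist and are constant almost everywhere. The spectrum is \emph{simple} if they are all distinct.

Avila and Viana \cite{AV} showed that simplicity can be read from one periodic orbit and one homoclinic orbit, provided $\mu$ has bounded distortion. Our purpose is to find how much distortion their criterion can bear. We keep their hypotheses on the dynamics and on the cocycle, and change only the one on the measure.

\subsection{Symbolic dynamics}

Throughout, $f$ is the left shift on $\Sigma=\NN^\ZZ$, with the product topology. For a finite word $u$ of length $|u|=n$, we let $[u]$ be the set of $x$ with $x_0\cdots x_{n-1}=u$. The local stable set $\Ws(x)$ consists of the points that agree with $x$ at all coordinates $n\ge0$. The local unstable set $\Wu(x)$ consists of those that agree with $x$ at all $n<0$. We always assume $\mu[u]>0$ for every $u$.

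\subsection{Distortion}\label{ss.distortion}

For a finite word $v$, possibly empty, let $\mu_n(\cdot\mid v)$ be the probability on $\NN^n$ with weights $\mu(u\mid v)=\mu[uv]/\mu[v]$. Denote relative entropy by $D(\nu\,\|\,\nu')=\sum\nu\log(\nu/\nu')$. The \emph{entropic distortion} of $\mu$ is the non-decreasing sequence
$$
\Delta_n=\sup_{v,v'}D\big(\mu_n(\cdot\mid v)\,\big\|\,\mu_n(\cdot\mid v')\big).
$$

In \cite{AV}, the measure is equivalent to the product of its past and future marginals, with density bounded away from zero and infinity, and its conditional measures vary continuously. The bound on the density gives a constant $K$ such that
\begin{equation}\label{e.bounded}
\mu(u\mid v)\le K\mu(u\mid v')\quad\text{for all words }u,v,v'.
\end{equation}
In that case $\Delta_n\le\log K$ for all $n$.

In applications, distortion is controlled through a \emph{Jacobian}. This is a positive function $J$ of $(x_0,x_1,\dots)$ such that $1/J$ is the conditional probability of $x_0$ given $x_1,x_2,\dots$. Put
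$$
\osc_k=\sup\{\log J(x)-\log J(y): x_i=y_i\text{ for }0\le i<k\},\qquad k\ge1.
$$
The hypotheses of \cite{AV} are verified in Appendix A.2 of that paper when $\sum_k\osc_k<\infty$.

\subsection{Invariant holonomies}

We assume that $A$ is continuous and that the limits
\begin{align*}
H^s_{x,y}&=\lim_{n\to\infty}A^n(y)^{-1}A^n(x), && y\in\Ws(x),\\
H^u_{x,y}&=\lim_{n\to\infty}A^n(f^{-n}y)A^n(f^{-n}x)^{-1}, && y\in\Wu(x),
\end{align*}
exist and are continuous in $(x,y)$. Each of the two families satisfies
\begin{equation}\label{e.holonomy}
H_{x,x}=\id,\qquad H_{y,z}H_{x,y}=H_{x,z},\qquad A^n(y)H_{x,y}=H_{f^nx,f^ny}A^n(x)
\end{equation}
whenever the terms are defined.

\subsection{Statement of main results}

Let $p$ be a point of period $\kappa$. Suppose $z\in\Wu(p)$ and $f^lz\in\Ws(p)$ for a positive multiple $l$ of $\kappa$. Set
$$
B=A^\kappa(p),\qquad \psi=H^s_{f^lz,p}\,A^l(z)\,H^u_{p,z}.
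$$

\begin{definition}[\cite{AV}]\label{d.simple}
The cocycle $A$ is \emph{simple} if $p$ and $z$ can be chosen so that
\begin{itemize}
\item (pinching) the $d$ eigenvalues of $B$ have different moduli;
\item (twisting) $\psi(E)\cap F=\{0\}$ whenever $E$ and $F$ are $B$-invariant subspaces of complementary dimensions.
\end{itemize}
\end{definition}

\begin{maintheorem}\label{t.main}
If $A$ is simple and
$$
\liminf_{n\to\infty}\frac{\Delta_n}{\log n}<\frac1{6400},
$$
then the Lyapunov spectrum is simple. In particular, this holds if $\Delta_n=o(\log n)$.
\end{maintheorem}

By \eqref{e.bounded}, this contains the main theorem of \cite{AV}. The proof also bounds the gaps $\lambda_\ell-\lambda_{\ell+1}$ from below; see Proposition~\ref{p.gap}. In terms of the Jacobian we obtain the following.

\begin{maintheorem}\label{t.osc}
If $A$ is simple and $\mu$ has a Jacobian with $\osc_1<\infty$ and $\osc_k=o(k^{-1/2})$, then the Lyapunov spectrum is simple. The last condition may be relaxed to $\limsup_k\sqrt k\,\osc_k\le1/60$.
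\end{maintheorem}

In neither theorem can $o$ be replaced by $O$.

\begin{maintheorem}\label{t.example}
For every $d\ge2$ there are a simple cocycle $A$ and an ergodic probability $\mu$, positive on cylinders, such that
$$
\sup_{k\ge1}\sqrt k\,\osc_k<\infty,\qquad \Delta_n=O(\log n),\qquad \lambda_1=\cdots=\lambda_d=0.
$$
The function $A$ takes finitely many values and depends on finitely many coordinates.
\end{maintheorem}

Thus the critical rates are $\log n$ and $k^{-1/2}$. We do not determine the critical constants.

Simplicity criteria go back to Guivarc'h, Raugi \cite{GR} and Gol'dsheid, Margulis \cite{GM} for independent matrices, and to Bonatti, Viana \cite{BV} for subshifts of finite type. The criterion of \cite{AV} was carried over to non-uniformly hyperbolic systems in \cite{BPV}, and to some partially hyperbolic ones by Poletti, Viana \cite{PV}. DeWitt, Mitsutani \cite{DM} showed that, under an irreducibility condition, simplicity does not depend on the choice of a fully supported measure with continuous product structure. These three works all rely on product structure. Bader, Furman \cite{BF} have a general theory that assumes instead a qualitative independence between the asymptotic past and future; we do not claim to recover it. Theorems~\ref{t.main} and~\ref{t.osc} apply to measures with no product structure (Section~\ref{ss.singular}), so the holonomy arguments on conditional measures used in \cite{AV} are not available here.

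The exponent $1/2$ is familiar from another problem, the uniqueness of the measure with a given Jacobian. Johansson, \"Oberg \cite{JO} proved uniqueness for square summable oscillations, and Johansson, \"Oberg, Pollicott \cite{JOP} for oscillations $o(k^{-1/2})$. Berger, Hoffman, Sidoravicius \cite{BHS}, following Bramson, Kalikow \cite{BK}, gave counterexamples with oscillations in $\ell^{2+\varepsilon}$.

\subsection{Outline of the proof}

Suppose $\lambda_\ell=\lambda_{\ell+1}$. Then typical long words have a small ratio $\sigma_\ell/\sigma_{\ell+1}$. In Section~\ref{s.words} we find a finite set $S$ of words with the following property. However one fixes a word outside $k$ slots, only an exponentially small proportion of the ways to fill the slots from $S$ gives a small ratio. This step adapts the pivoting method of Gou\"ezel \cite{Go}, which P\'eneau \cite{Pe} developed for independent matrices. The set $S$ is in the spirit of Abels, Margulis, Soifer \cite{AMS}.

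That is a statement about uniformly distributed fillings, and $\mu$ may be very far from uniform. Section~\ref{s.entropy} provides the link. If a random vector lives on a set that is sparse in every coordinate subcube, then resampling a fraction $\varepsilon$ of its coordinates raises its entropy by at least a constant times $\log(1/\varepsilon)$ per resampled coordinate. In Section~\ref{s.proof} we bound the same increase from above by the distortion accumulated between consecutive resamplings. Comparing the two bounds proves Theorem~\ref{t.main}.

Theorem~\ref{t.example} is proved in Section~\ref{s.example}. We build a walk on the free group that undoes its own steps. Steps that are about $k$ units of time old are recalled through a bias of size $k^{-1/2}$, which is just enough to be detected in time $k$.

\section{Preliminary observations}

Until the end of Section~\ref{s.proof}, $A$ is simple, $p$ and $z$ are as in Definition~\ref{d.simple}, and $1\le\ell<d$ is fixed.

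\subsection{Exterior powers and eccentricity}\label{ss.exterior}

Give $\Lambda^\ell\CC^d$ its usual Hermitian product, and let $d_\ell=\binom d\ell$ be its dimension. Its decomposable elements are called \emph{$\ell$-vectors}. The unit $\ell$-vectors form a compact set. Two non-zero $\ell$-vectors, representing subspaces $E$ and $E'$, are orthogonal exactly when $E\cap E'^\perp\ne\{0\}$.

The logarithmic \emph{eccentricity} of $M\in\GL$ is
$$
\gamma(M)=\log\frac{\sigma_\ell(M)}{\sigma_{\ell+1}(M)}=\log\frac{\|G\|^2}{\|\Lambda^2G\|},
$$
where $G$ is any non-zero multiple of $\Lambda^\ell M$. When $\|G\|=1$, the singular value decomposition of $M$ provides a unit $\ell$-vector $\xi(G)$ such that
\begin{equation}\label{e.top}
\|G\xi(G)\|=1\quad\text{and}\quad\|G\xi\|\ge|\langle\xi,\xi(G)\rangle|\ \text{ for all }\xi.
\end{equation}
We fix one such vector for each $G$.

\subsection{Entropy}

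We write $H$ for Shannon entropy and $I$ for mutual information, and use the chain rule and the data processing inequality freely. Two other standard facts are
\begin{gather}
I(U;V\mid W)\le\EE\,D\big(\operatorname{Law}(V\mid U,W)\,\big\|\,\nu_W\big),\label{e.variational}\\
\sum_a\big(\sqrt{\nu(a)}-\sqrt{\nu'(a)}\big)^2\le D(\nu\,\|\,\nu'),\label{e.hellinger}
\end{gather}
where $\nu_W$ is any probability that depends only on $W$.

We also need a logarithmic Sobolev inequality \cite[Theorem A.1]{DS}. For the uniform measure on $q\ge3$ points and $F\ge0$,
$$
\EE\,F\log\frac F{\EE F}\le\frac{\log(q-1)}{1-2/q}\operatorname{Var}\sqrt F.
$$
For $q\ge4$ the constant is at most $2\log q$. By tensorization, the uniform measure on $\ZZ_q^k$ satisfies
\begin{equation}\label{e.LS}
\EE\,F\log\frac F{\EE F}\le2\log q\sum_{i=1}^k\EE\big(\sqrt F-\sqrt{F_i}\big)^2
\end{equation}
for any functions $F_i\ge0$ such that $F_i$ does not depend on the $i$th coordinate.

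\subsection{Oscillation and distortion}

\begin{lemma}\label{l.osc}
If $\mu$ has a Jacobian, then $\Delta_n\le\frac12\sum_{k=1}^n\osc_k^2$.
\end{lemma}

\begin{proof}
Let $|w|=k-1$, $\nu=\mu_1(\cdot\mid wv)$ and $\nu'=\mu_1(\cdot\mid wv')$. Both $\nu(a)$ and $\nu'(a)$ are averages of $1/J$ over points of $[aw]$, so $|\log(\nu'/\nu)|\le\osc_k$. Hoeffding's lemma gives
$$
0=\log\EE_\nu\,e^{\log(\nu'/\nu)}\le-D(\nu\,\|\,\nu')+\tfrac12\osc_k^2.
$$
The claim follows from the chain rule.
\end{proof}

\subsection{Holonomy reduction}

We attach a matrix to each word. For words $u,v$, let $\langle u.v\rangle$ be the point whose past is the past of $p$ followed by $u$, and whose future is $v$ followed by $p_0p_1\cdots$. For $|w|=n$ and $\bar x=\langle\,.w\rangle$, define
$$
\Psi(w)=H^s_{f^n\bar x,p}\,A^n(\bar x)\,H^u_{p,\bar x}.
$$

\begin{lemma}\label{l.reduction}
There is a continuous map $R:\Sigma\to\GL$, equal to the identity on $\Ws(p)\cup\Wu(p)$, such that
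\begin{equation}\label{e.concat}
\Psi(uv)=\Psi(v)\,R(\langle u.v\rangle)\,\Psi(u).
\end{equation}
Moreover, $\frac1n\gamma(\Psi(x_0\cdots x_{n-1}))\to\lambda_\ell-\lambda_{\ell+1}$ in $\mu$-measure.
\end{lemma}

\begin{proof}
Let $x^+$ have the past of $p$ and the future of $x$, and let $x^-$ have the past of $x$ and the future of $p$. Put
$$
H_+(x)=H^s_{x^+,x}H^u_{p,x^+},\qquad H_-(x)=H^s_{x^-,p}H^u_{x,x^-},\qquad R=(H_-H_+)^{-1}.
$$
Then $R$ is continuous and is the identity on $\Ws(p)\cup\Wu(p)$.

Let $w=x_0\cdots x_{n-1}$ and $\bar x=\langle\,.w\rangle$. If $x\in\Wu(p)$, then $(f^nx)^-=f^n\bar x$. If $f^nx\in\Ws(p)$, then $x^+=\bar x$. In both cases \eqref{e.holonomy} gives
$$
\Psi(w)=H_-(f^nx)\,A^n(x)\,H_+(x).
$$
Applying this to the orbit segments of $\langle u.v\rangle$ that spell $u$, $v$ and $uv$, we get \eqref{e.concat}. For an arbitrary $x$, applying it to $x^+$ gives
$$
A^n(x)=H^s_{y,f^nx}\,H_-(y)^{-1}\,\Psi(w)\,H_+(x)^{-1},\qquad y=f^n(x^+).
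$$
There are compact sets $\Gamma=\prod_j\{a\in\NN:a\le N_j\}$ of measure arbitrarily close to $1$, with every $N_j$ larger than all the symbols of $p$. If $x$ and $f^nx$ lie in $\Gamma$, so does $y$. In that case $|\gamma(A^n(x))-\gamma(\Psi(w))|$ is bounded by a constant that depends only on $\Gamma$. This proves the last claim.
\end{proof}

\section{Words with small eccentricity}\label{s.words}

The measure plays no role in this section.

\begin{proposition}\label{p.count}
There are $L\ge1$ and a finite set $S\subset\NN^L$, of cardinality $q\ge4$, with the following property. For every $k\ge1$ and all words $v_0,\dots,v_k$, the proportion of $(s_1,\dots,s_k)\in S^k$ such that
$$
\gamma\big(\Psi(v_0s_1v_1\cdots s_kv_k)\big)\le k/2
$$
is at most $q^{-k/16}$.
\end{proposition}

\subsection{General position}

Let $E^+$ be the sum of the eigenspaces of $B$ for its $\ell$ eigenvalues of largest modulus, and $E^-$ the sum of the others. Let $\xi$ be an $\ell$-vector representing $E^+$. Suitable multiples of $\Lambda^\ell B^n$ converge to a rank one operator $\xi\otimes\phi:\eta\mapsto\phi(\eta)\xi$. The form $\phi$ vanishes on an $\ell$-vector exactly when the corresponding subspace meets $E^-$ non-trivially. For $i,j\ge0$, let $\xi_j$ and $\phi_i$ be norm one multiples of
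$$
\Lambda^\ell(B^j\psi)\,\xi\qquad\text{and}\qquad\phi\circ\Lambda^\ell(\psi B^i).
$$
Fix $Q=(8^4d_\ell)^2$.

\begin{lemma}\label{l.position}
There are $\delta\in(0,1)$ and sets $\cI,\cJ$ of $Q$ indices each such that, for every unit $\ell$-vector $\eta$,
$$
\#\{i\in\cI:|\phi_i(\eta)|<\delta\}\le d_\ell,\qquad
\#\{j\in\cJ:|\langle\xi_j,\eta\rangle|<\delta\}\le d_\ell.
$$
\end{lemma}

\begin{proof}
Let $\eta$ represent $E$. By pinching, $B^iE$ and $B^{-j}E^\perp$ converge to $B$-invariant subspaces. By twisting, $\psi B^iE\cap E^-=\{0\}$ and $\psi E^+\cap B^{-j}E^\perp=\{0\}$ for all large $i$ and $j$. So $\phi_i(\eta)$ and $\langle\xi_j,\eta\rangle$ vanish for only finitely many indices.

Let $W$ be a minimal subspace among those that contain $\xi_j$ for infinitely many $j$. By the previous paragraph, no unit $\ell$-vector is orthogonal to $W$. Each proper subspace of $W$ contains $\xi_j$ for only finitely many $j$. We may therefore choose $Q$ indices, one after the other, so that any $\dim W$ of the chosen $\xi_j$ form a basis of $W$. This defines $\cJ$. For any $d_\ell$ indices in $\cJ$, the maximum of $|\langle\xi_j,\eta\rangle|$ over them is a positive continuous function of $\eta$. By compactness it is bounded below. The same argument in the dual space defines $\cI$.
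\end{proof}

\subsection{Aligned products}

Let $\pi=p_0\cdots p_{\kappa-1}$ and $w=z_0\cdots z_{l-1}$, so that $\Psi(\pi)=B$ and $\Psi(w)=\psi$. For a large integer $h$, define the \emph{cores}
$$
c_{ij}=\pi^i\,w\,\pi^{h-i-j}\,w\,\pi^j,\qquad(i,j)\in\cI\times\cJ.
$$
They have equal lengths. They are distinct, because twisting prevents $w$ from being a power of $\pi$. By \eqref{e.concat},
$$
\Psi(c_{ij})=B^j\psi\,R(y)\,B^{h-i-j}\psi B^i,
$$
where $y\to z$, and hence $R(y)\to\id$, as $h\to\infty$. Put $\tau=\delta^8/100$. Fix $h$ so that some multiple of each $\Lambda^\ell\Psi(c_{ij})$ is within $\tau/2$ of $\xi_j\otimes\phi_i$. Then let
$$
S=\{\pi^{h'}c_{ij}\pi^{h'}:(i,j)\in\cI\times\cJ\},\qquad q=Q^2,
$$
where $h'$ is chosen as follows.

Consider a word $u=u_0c_1u_1\cdots c_mu_m$, $m\ge1$, in which each $c_t=c_{i_tj_t}$ is a core, $u_{t-1}$ ends with $\pi^{h'}$, and $u_t$ begins with $\pi^{h'}$. Expand $\Psi(u)$ by \eqref{e.concat}, detaching one factor at a time from the left of $u$. The map $R$ is evaluated at points that approach $\langle\,.c_t\rangle\in\Wu(p)$ or $\langle c_t.\,\rangle\in\Ws(p)$ as $h'\to\infty$, uniformly in $u$. There are finitely many cores. Hence we may fix $h'$ so that $\Lambda^\ell\Psi(u)$ is always a multiple of
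\begin{equation}\label{e.product}
P=G_mT_mG_{m-1}\cdots T_1G_0,\qquad\|T_t-\xi_{j_t}\otimes\phi_{i_t}\|\le\tau,
\end{equation}
where $G_t=\Lambda^\ell\Psi(u_t)/\|\Lambda^\ell\Psi(u_t)\|$.

Write $\eta_0=\xi(G_0)$ and $\eta_t=\xi_{j_t}$ for $t\ge1$. The \emph{left} and \emph{right conditions} at the core $c_t$ are
$$
|\phi_{i_t}(G_{t-1}\eta_{t-1})|\ge\delta\|G_{t-1}\eta_{t-1}\|
\qquad\text{and}\qquad\|G_t\eta_t\|\ge\delta.
$$
By Lemma~\ref{l.position} and \eqref{e.top}, once everything to the left of $c_t$ is fixed, the left condition fails for at most $d_\ell$ values of $i_t$. Once everything to the right is fixed, the right condition fails for at most $d_\ell$ values of $j_t$.

\begin{lemma}\label{l.aligned}
If both conditions hold at $c_1,\dots,c_m$, then $\gamma(\Psi(u))\ge m$.
\end{lemma}

\begin{proof}
The conditions give $|\phi_{i_t}(G_{t-1}\eta_{t-1})|\ge\delta^2$ for every $t$. Suppose $\|v-\eta_{t-1}\|\le\delta^2/2$. Then $\alpha=\phi_{i_t}(G_{t-1}v)$ satisfies $|\alpha|\ge\delta^2/2$, and
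$$
T_tG_{t-1}v=\alpha v'\quad\text{with}\quad\|v'-\eta_t\|\le2\tau/|\alpha|\le\delta^2/2.
$$
Start from $v=\eta_0$, iterate, and use $\|G_m\eta_m\|\ge\delta$ at the end. This gives $\|P\|\ge(\delta^2/2)^{m+1}\ge(\delta^2/2)^{2m}$. On the other hand, $\|\Lambda^2T_t\|\le2\tau$ and $\|\Lambda^2G_t\|\le1$. Therefore
$$
\frac{\|P\|^2}{\|\Lambda^2P\|}\ge\Big(\frac{\delta^8}{32\tau}\Big)^m\ge e^m.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.count}]
Choose $s_1,\dots,s_k$ independently and uniformly, and mark their $k$ cores. Any non-empty set of marked cores decomposes the whole word as above, the unmarked cores being absorbed in the $u_t$. As long as a condition fails at some marked core, unmark the leftmost such core. Record its rank among the currently marked cores, and the side, left or right, of a condition that fails there. By Lemma~\ref{l.aligned}, if the eccentricity is at most $k/2$, then at least $k/2$ cores get unmarked.

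Let $r_1,r_2,\dots$ be the recorded ranks. Unmarking the core of rank $r$ does not affect the conditions at ranks below $r-1$. Thus $r_{a+1}\ge r_a-1$. Also $1\le r_a\le k-a+1$. So the sequence $r_a+2a$ is strictly increasing, with values in $\{3,\dots,2k+1\}$. It follows that there are at most $4^k$ sequences of ranks, and at most $8^k$ records.

Fix a record of length at least $k/2$. It determines the set of marked cores at every stage, and one side occurs in it at least $k/4$ times. If that side is the left, reveal $s_1,\dots,s_k$ from left to right; otherwise reveal them from right to left. Each failure prescribed on that side has conditional probability at most $d_\ell/Q$. Summing over records, the proportion in the statement is at most
$$
8^k(d_\ell/Q)^{k/4}=Q^{-k/8}=q^{-k/16}.\qedhere
$$
\end{proof}

\section{Growth of entropy under noise}\label{s.entropy}

A \emph{subcube} of dimension $j$ in $\ZZ_q^m$ is obtained by fixing all but $j$ coordinates. The \emph{$\varepsilon$-noise} replaces each coordinate, independently and with probability $1-e^{-\varepsilon}$, by a fresh uniform element of $\ZZ_q$. This amounts to adding an independent random vector, so it never lowers entropy.

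\begin{proposition}\label{p.entropy}
Let $q\ge4$ and $r\ge1$ be integers. Suppose $E\subset\ZZ_q^m$ has density at most $q^{(r-j)/16}$ in every subcube of dimension $j$, for every $j$. Let $X$ be a random element of $E$ with any law, and let $Y$ be obtained from $X$ by $\varepsilon$-noise, $0<\varepsilon\le1$. Then
$$
H(Y)-H(X)\ge\frac{\varepsilon m-8r}{1600}\,\log\frac1\varepsilon.
$$
\end{proposition}

We apply the noise one move at a time. Let $\zeta_i=(t_i,a_i)$, $i\ge1$, be independent uniform elements of $\{1,\dots,m\}\times\ZZ_q$, independent of $X$. Adding $\zeta_i$ to a vector means adding $a_i$ to its coordinate $t_i$. Put
$$
Y_k=X+\zeta_1+\cdots+\zeta_k,\qquad h_k=H(Y_k)-H(X),\qquad I_k=h_k-h_{k-1}.
$$
Then $h_k=I(\zeta_1,\dots,\zeta_k;Y_k)$ and $I_k=I(\zeta_1;Y_k)\ge0$.

Let $\Pi_k(y)$ be the law of $(\zeta_1,\dots,\zeta_k)$ given $Y_k=y$. Its $k$ marginals coincide; call them $\nu_k(y)$. For $k\ge2$, the law of $\zeta_1$ given $(Y_{k-1},Y_k)$ is $\nu_{k-1}(Y_{k-1})$. Hence
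\begin{align}
\EE\,D\big(\nu_{k-1}(Y_{k-1})\,\big\|\,\nu_k(Y_k)\big)&=I_{k-1}-I_k,\label{e.step}\\
\EE\,D\big(\Pi_k(Y_k)\,\big\|\,\nu_k(Y_k)^{\otimes k}\big)&=h_k-kI_k.\label{e.total}
\end{align}
In particular $I_k$ and $h_k/k$ are non-increasing, as in Kaimanovich, Vershik \cite{KV}, and $I_k\le h_k/k$. The next lemma says that the sparseness of $E$ forces a definite decrease at every scale.

\begin{lemma}\label{l.decrease}
For $4r\le k\le m$,
$$
\frac1{64k}\le\Big(\frac{h_{k-1}}{k-1}-\frac{h_k}k\Big)+2(I_{k-1}-I_k).
$$
\end{lemma}

\begin{proof}
Write $t=(t_1,\dots,t_k)$ and $a=(a_1,\dots,a_k)$. Given $(X,t,a)$, sample $\zeta'=(\zeta'_1,\dots,\zeta'_k)$ from $\Pi_k(Y_k)$. Then $Y_k-\sum\zeta'_i$ has the law of $X$, so it lies in $E$. We estimate $I(a;\zeta'\mid X,t)$ from both sides.

Given $(X,t)$, the vector $a$ is uniform. Let $j$ be the number of distinct $t_i$. For fixed $(X,t,\zeta')$, the map $a\mapsto X+\sum\zeta_i-\sum\zeta'_i$ is onto a subcube of dimension $j$, with fibers of equal size. Thus knowing $\zeta'$ confines $a$ to a set of density at most $q^{(r-j)/16}$. Since $\EE j\ge k-\binom k2/m\ge k/2$,
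\begin{equation}\label{e.lower}
I(a;\zeta'\mid X,t)\ge\frac{\EE j-r}{16}\log q\ge\frac k{64}\log q.
\end{equation}

For the upper bound, let $\bar\nu=\EE[\nu_k(Y_k)\mid X,t]$. By \eqref{e.variational} and \eqref{e.total},
\begin{equation}\label{e.upper}
\begin{aligned}
I(a;\zeta'\mid X,t)&\le\EE\,D\big(\Pi_k(Y_k)\,\big\|\,\bar\nu^{\otimes k}\big)\\
&=h_k-kI_k+k\,\EE\,D\big(\nu_k(Y_k)\,\big\|\,\bar\nu\big).
\end{aligned}
\end{equation}
Fix $(X,t)$ and a move $\zeta$. Apply \eqref{e.LS} to the functions of $a$ given by
$$
F=\nu_k(Y_k)(\zeta),\qquad F_i=\nu_{k-1}(Y_k-\zeta_i)(\zeta).
$$
Then sum over $\zeta$ and average over $(X,t)$. Each pair $(Y_k-\zeta_i,Y_k)$ has the law of $(Y_{k-1},Y_k)$. So \eqref{e.hellinger} and \eqref{e.step} yield
$$
\EE\,D\big(\nu_k(Y_k)\,\big\|\,\bar\nu\big)\le2k\,(I_{k-1}-I_k)\log q.
$$
Insert this in \eqref{e.upper}, compare with \eqref{e.lower}, and divide by $k^2\log q$. The lemma follows, because $\log q\ge1$ and
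$$
h_k-kI_k=k(k-1)\Big(\frac{h_{k-1}}{k-1}-\frac{h_k}k\Big).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.entropy}]
We may assume $\varepsilon m\ge8r$. Let $k=\lfloor\varepsilon m/2\rfloor$, so that $k\ge4r$ and $k\ge\varepsilon m/4$. Summing Lemma~\ref{l.decrease} from $k+1$ to $m$ gives
$$
\frac{3h_k}k\ge\frac{h_k}k+2I_k\ge\frac1{64}\log\frac{m+1}{k+1}\ge\frac1{64}\log\frac1\varepsilon.
$$
The vector $Y$ has the law of $Y_\chi$, where $\chi$ is an independent Poisson variable of mean $\varepsilon m\ge8$. By Chebyshev's inequality, $\PP(\chi\ge k)\ge1/2$. Therefore
$$
H(Y)-H(X)\ge\EE\,h_\chi\ge\frac{h_k}2\ge\frac{\varepsilon m}{1536}\log\frac1\varepsilon.\qedhere
$$
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

Let $S$ and $L$ be given by Proposition~\ref{p.count}. They depend only on $A$ and $\ell$. Put
$$
\beta=\inf\{\mu(s\mid v):s\in S,\ v\text{ any word}\},\qquad\theta=\sum_{s\in S}\mu[s]\ge\beta.
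$$

\begin{proposition}\label{p.gap}
If $\Delta_{nL}+\log(1/\beta)<\frac1{6400}\log n$ for some $n$, then
$$
\lambda_\ell-\lambda_{\ell+1}\ge\frac1{32nL}.
$$
\end{proposition}

Fix such an $n$ and set $\varepsilon=1/(n\theta)$. The hypothesis implies $\varepsilon<1$. Let $X=X_N\cdots X_1$ be a random word of length $NL$ with law $\mu$, cut into blocks of length $L$ numbered from right to left. A block that belongs to $S$ is a \emph{slot}. The \emph{skeleton} $\omega$ of $X$ lists the positions of the slots and the contents of the other blocks. The number $m$ of slots has mean $\theta N$.

Identify $S$ with $\ZZ_q$. Given $\omega$, the word $X$ is a random element of $\ZZ_q^m$. Let $Y=Y_N\cdots Y_1$ be the result of applying $\varepsilon$-noise to the slots. It has the same skeleton as $X$. The expected number of blocks that change is at most $\varepsilon\theta N=N/n$.

\begin{lemma}\label{l.cost}
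$H(Y\mid\omega)-H(X\mid\omega)\le\dfrac Nn\log\dfrac1\beta+\Big(\dfrac{2N}n+1\Big)\Delta_{nL}$.
\end{lemma}

\begin{proof}
Entropy is bounded by cross entropy. Applied for each skeleton, this bounds the left side by $\EE\log(\mu[X]/\mu[Y])$. With $V_i=X_{i-1}\cdots X_1$ and $V'_i=Y_{i-1}\cdots Y_1$,
$$
\log\frac{\mu[X]}{\mu[Y]}=\sum_i\log\frac{\mu(X_i\mid V_i)}{\mu(X_i\mid V'_i)}+\sum_i\log\frac{\mu(X_i\mid V'_i)}{\mu(Y_i\mid V'_i)}.
$$
Only blocks that change contribute to the second sum, each at most $\log(1/\beta)$.

Let $\cF_i$ be generated by $V_i$ and $V'_i$. Given $\cF_i$, the block $X_i$ has law $\mu_L(\cdot\mid V_i)$. So the first sum has the same mean as $\sum_i\delta_i$, where
$$
\delta_i=D\big(\mu_L(\cdot\mid V_i)\,\big\|\,\mu_L(\cdot\mid V'_i)\big).
$$
Call $i$ a \emph{start} if $i\equiv1\pmod n$ or $Y_{i-1}\ne X_{i-1}$. This event belongs to $\cF_i$, and the expected number of starts is at most $2N/n+1$.

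Let $i$ be a start. For $j\ge i$ before the next start, $V_j=w_jV_i$ and $V'_j=w_jV'_i$ with the same word $w_j=X_{j-1}\cdots X_i$. The sum of these $\delta_j$ is therefore at most
$$
\sum_{j=i}^{\min(i+n-1,N)}D\big(\mu_L(\cdot\mid w_jV_i)\,\big\|\,\mu_L(\cdot\mid w_jV'_i)\big).
$$
By the chain rule, the conditional mean of this expression given $\cF_i$ is at most $\Delta_{nL}$. Summing over the starts proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.gap}]
Suppose $\lambda_\ell-\lambda_{\ell+1}<1/(32nL)$. For large $N$, let $r=\lfloor N/(16n)\rfloor$ and let $\cE$ be the event $\gamma(\Psi(X))\le r/2$. By Lemma~\ref{l.reduction}, $\PP(\cE)\to1$ as $N\to\infty$.

For each skeleton, let $E\subset\ZZ_q^m$ be the set of fillings with eccentricity at most $r/2$. By Proposition~\ref{p.count}, $E$ has density at most $q^{-j/16}$ in subcubes of dimension $j\ge r$. So it satisfies the hypothesis of Proposition~\ref{p.entropy}. We apply that proposition to the law of $X$ given $\omega$ and $\cE$. Outside $\cE$ we use only that noise does not lower entropy. This gives
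\begin{align*}
H(Y\mid\omega)-H(X\mid\omega)&\ge H(Y\mid\omega,\one_\cE)-H(X\mid\omega,\one_\cE)-\log2\\
&\ge\frac{\EE[\one_\cE(\varepsilon m-8r)]}{1600}\log\frac1\varepsilon-\log2\\
&\ge\frac N{3200\,n}\log(n\theta)-o(N).
\end{align*}
Comparing with Lemma~\ref{l.cost} and letting $N\to\infty$, we find
$$
\log(n\theta)\le3200\log(1/\beta)+6400\,\Delta_{nL}.
$$
Since $\theta\ge\beta$, this contradicts the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.osc}]
Under the hypothesis of Theorem~\ref{t.main}, every $\Delta_n$ is finite. Compare $\mu_L(\cdot\mid v)$ with the unconditioned law on the partition formed by $\{s\}$ and its complement. This gives
$$
\Delta_L\ge\mu[s]\log\frac1{\mu(s\mid v)}-\log2.
$$
Hence $\beta>0$. Since $\Delta_n$ is non-decreasing, $\liminf_n\Delta_{nL}/\log n<1/6400$. So Proposition~\ref{p.gap} applies, and $\lambda_\ell>\lambda_{\ell+1}$. As $\ell$ is arbitrary, Theorem~\ref{t.main} follows.

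Under the hypothesis of Theorem~\ref{t.osc}, Lemma~\ref{l.osc} gives $\limsup_n\Delta_n/\log n\le1/7200$, and Theorem~\ref{t.main} applies.
\end{proof}

\section{A simple cocycle with vanishing exponents}\label{s.example}

We now prove Theorem~\ref{t.example}, with notation independent of Sections~\ref{s.words}--\ref{s.proof}. Let $\mathbb F$ be the free group on $\mathbf a,\mathbf b$, with word length $|\cdot|$. Its \emph{letters} are $\mathbf a^{\pm1},\mathbf b^{\pm1}$.

We describe a walk on $\mathbb F$ whose way back to the origin is stored as a product $w_0w_1w_2\cdots$. The factor $w_i$ is kept at level $i$, which works on the time scale $100^i$. Each level tries to hand its first letter to the level below, by slightly biasing a random signal. A level that has held its word for too long hands it to the level above. Reading weak biases by majority comes from \cite{BK,BHS}. Correcting errors through a hierarchy of scales is an idea known from G\'acs \cite{Ga}.

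\subsection{The process}

Fix
$$
\rho=10^{-6},\quad P=10^{10},\quad T_i=100^{i+3},\quad p_i=\rho/T_i,\quad b_i=10^{-i}/4\qquad(i\ge0).
$$
Let $\cO$ consist of the four letters and one more symbol $\bot$. The input at time $t\ge1$ is a symbol
$$
y_t=(c_t,s^0_t,s^1_t)\in\{*,0,1,2,\dots\}\times\cO\times\cO,
$$
made of a \emph{clock} and two \emph{signals}. We identify this alphabet with $\NN$.

At time $t\ge0$, level $i\ge0$ has a word $w_i(t)\in\mathbb F$ and an integer \emph{age} $\alpha_i(t)$. The position of the walk is $w_{-1}(t)$. At time $0$ all words are trivial and all ages are zero. Level $i$ is \emph{old} if $\alpha_i>PT_i$, and \emph{young} otherwise. Its \emph{order} $o_i(t)$ is the first letter of the reduced word $w_i(t)$ if the level is young and $w_i(t)\ne1$. Otherwise $o_i(t)=\bot$.

For $t\ge T_i$, the \emph{reading} $e_i(t)$ is the element $a\in\cO$ that maximizes the score
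\begin{equation}\label{e.score}
\sum_{t-T_i<u\le t}\Big(\one[s_u^{\,i\bmod2}=a]-\sum_{k<i,\ k\equiv i\ (2)}b_k\one[o_k(u-1)=a]\Big),
\end{equation}
with a fixed rule for ties. For $t<T_i$, set $e_i(t)=o_i(t)$.

The step from $t$ to $t+1$ has two parts. First, if $c_{t+1}=i\ge0$, level $i$ \emph{rings} and acts on $e=e_i(t)$.
\begin{itemize}
\item If $e$ is a letter, $(w_{i-1},w_i)$ becomes $(w_{i-1}e,\,e^{-1}w_i)$.
\item If $e=\bot$, level $i$ is \emph{reset}. The pair $(w_i,w_{i+1})$ becomes $(1,\,w_iw_{i+1})$. If level $i$ is old, $\alpha_i$ is added to $\alpha_{i+1}$. In either case $\alpha_i$ is then set to $0$.
\end{itemize}
Second, every age increases by one.

Finally, we specify the law of the input. The clocks are independent, with $\PP(c_t=i)=p_i$ and the remaining mass on $*$. Given all the clocks and the earlier signals, the two signals at time $t+1$ are independent, with
\begin{equation}\label{e.signal}
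\PP(s^\epsilon_{t+1}=a)=\frac15+\sum_{i\equiv\epsilon\ (2)}b_i\Big(\one[o_i(t)=a]-\frac15\Big)\ge\frac1{10}.
\end{equation}
Clocks after time $t$ are independent of the history up to time $t$.

\subsection{Range of dependence}

\begin{lemma}\label{l.range}
There are integers $R_i=O(100^i)$ such that, for every input and every $t>R_i$, the order $o_i(t)$ is a function of the last $R_i$ symbols. This function does not depend on $t$.
\end{lemma}

\begin{proof}
An \emph{event} of level $i$ is a ring of that level together with the reading it acts on. Let $W_i=P(T_0+\cdots+T_{i-1})$, with $W_0=0$. Consider two finite runs, possibly of different lengths, and let $\alpha_i$ be the final age of level $i$ in the first. Suppose both runs are longer than $\alpha_i+W_i$, and have the same events of levels at most $i+1$ during their last $\alpha_i+W_i$ steps. We claim that they end with the same $(w_i,\alpha_i)$.

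We use induction on $i$. Let $t$ be the length of the first run. Since $t>\alpha_i$, level $i$ has been reset, and its last reset lies within the last $\alpha_i$ steps. Since then it has been affected only by aging, by events of levels $i$ and $i+1$, and, if $i>0$, by resets of level $i-1$. Consider such a reset, at time $s$, and let $\alpha'=\alpha_{i-1}(s-1)$. If level $i-1$ was young, then $\alpha'\le PT_{i-1}$ and $t-s+1\le\alpha_i$. If it was old, then $t-s+1+\alpha'\le\alpha_i$. In both cases
$$
(t-s+1)+\alpha'+W_{i-1}\le\alpha_i+W_i.
$$
By induction, level $i-1$ had the same state in the two runs just before this reset. The claim follows.

Consequently, in any run longer than $W_{i+1}$, the order $o_i$ is determined by the events of levels at most $i+1$ in the last $W_{i+1}$ steps. Indeed, if level $i$ ends young in one of two runs, the claim applies. If it ends old in both, both orders are $\bot$.

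By \eqref{e.score}, an event of level at most $i+1$ is determined by the clock, and by the signals and the orders of levels at most $i-1$ during the preceding $T_{i+1}+1$ steps. This is the reason for using two signals. The lemma follows by induction, with $R_{-1}=0$ and $R_i=R_{i-1}+W_{i+1}+T_{i+1}+2$.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{p.stable}
For all $j\ge0$ and $t\ge0$, we have $\EE|w_j(t)|\le2$.
\end{proposition}

We first check that readings are reliable.

\begin{lemma}\label{l.reading}
Let $t\ge T_i$. Given all the clocks and the history up to time $t-T_i$, with probability at least $1-\rho$ the reading $e_i(t)$ is one of the orders $o_i(u)$, $t-T_i\le u<t$.
\end{lemma}

\begin{proof}
Let $N_k(a)$ be the number of these times $u$ with $o_k(u)=a$. By \eqref{e.signal}, up to a term independent of $a$, the score of $a$ is
$$
b_iN_i(a)+\sum_{k>i,\ k\equiv i\ (2)}b_kN_k(a)+M(a).
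$$
Here $M(a)$ is a sum of $T_i$ martingale differences bounded by $1$. The middle term lies between $0$ and $b_iT_i/99$. By Azuma's inequality, $|M(a)|<b_iT_i/20$ for all five $a$, except with probability at most $10\exp(-b_i^2T_i/800)<\rho$. In that case a symbol with $N_i(a)\ge T_i/5$ scores higher than every symbol with $N_i(a)=0$.
\end{proof}

Call the reading $e_i(t)$ \emph{valid} in the following two cases:
\begin{itemize}
\item $w_i(t)\ne1$ and the reading is its first letter;
\item the reading is $\bot$, and either $w_i(t)=1$ or level $i$ is old.
\end{itemize}
Readings at times $t<T_i$ are valid. A \emph{spill} is a reset at which the level is old or the reading is invalid. Any other reset leaves the level above unchanged.

\begin{proof}[Proof of Proposition~\ref{p.stable}]
Fix $j$ and a time horizon $n$. For $0\le i\le j$, define
\begin{gather*}
Z_i=\sum_{k=i}^j\Big(|w_k|+\frac{p_k\alpha_k}{100}\Big),\qquad\Phi_i=\max_{t\le n}\EE\,e^{Z_i(t)},\\
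\Theta_i=\rho\,\Phi_i+\max_{t\le n}\EE\big[e^{Z_i(t)};\ e_i(t)\text{ is invalid}\big].
\end{gather*}
These are finite, since $Z_0(t)\le3t$. Set $Z_{j+1}=0$, $\Phi_{j+1}=1$ and $\Theta_{-1}=0$.

Aging adds at most $p_i/99$ to $Z_i$ at each step. Let $Z'_i$ be the value of $Z_i$ after the first part of a step, before aging. The age term of an old level exceeds $100$, and it is divided by $100$ when passed up. So the rings have the following effects.
\begin{enumerate}
\item A ring at a level $k\ge i$ gives $Z'_i\le Z_i+2$, and $Z'_i\le Z_i+1$ if $k=i$.
\item A ring at level $i$ with a valid reading gives $Z'_i\le Z_i-1$ or $Z'_i=Z_{i+1}$.
\item A spill at level $i-1$ gives $Z'_i\le Z_{i-1}$, and $Z'_i\le Z_{i-1}-99$ if that level is old.
\item In all remaining cases $Z'_i=Z_i$.
\end{enumerate}
The next clock is independent of the history, and $e^{-99}<\rho$. Thus, at each step up to the horizon,
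\begin{equation}\label{e.spill}
\EE\big[e^{Z'_i};\text{ spill at level }i-1\big]\le100\,p_i\Theta_{i-1}.
\end{equation}

\smallskip
\emph{Estimate of $\Phi_i$.} Let $\varphi(t)=\EE\,e^{Z_i(t)}$ and $C_i=\Phi_{i+1}+3\Theta_i+100\Theta_{i-1}$. Since $\sum_{k>i}p_k=p_i/99$, the list above gives, for $t<n$,
\begin{align*}
\varphi(t+1)&\le e^{p_i/99}\Big[\Big(1-(1-e^{-1})p_i+\frac{e^2p_i}{99}\Big)\varphi(t)+p_iC_i\Big]\\
&\le\Big(1-\frac{p_i}2\Big)\varphi(t)+\frac32\,p_iC_i.
\end{align*}
As $\varphi(0)=1\le C_i$, we conclude that
\begin{equation}\label{e.Phi}
\Phi_i\le3\Phi_{i+1}+9\Theta_i+300\Theta_{i-1}.
\end{equation}

\smallskip
\emph{Estimate of $\Theta_i$.} Let $T_i\le t\le n$. A \emph{disturbance} is a ring at level $i$ or $i+1$, or a spill at level $i-1$, at a time in $(t-T_i,t]$. For $t-T_i\le s\le t$, put
$$
G_s=\rho+2\,\#\{u\in(s,t]:\text{a level above $i$ rings at time }u\}.
$$
This depends only on the clocks after time $s$, and $\EE\,e^{G_s}\le\exp(\rho+e^2\rho/99)\le2$.

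Suppose there is no disturbance. Then $Z_i(t)\le Z_i(t-T_i)+G_{t-T_i}$. Moreover, $w_i$ is constant and $\alpha_i$ is increasing on $[t-T_i,t]$, so every order $o_i(u)$ in this interval would be a valid reading at time $t$. By Lemma~\ref{l.reading}, this case contributes at most $2\rho\Phi_i$ to the expectation in the definition of $\Theta_i$.

Suppose the last disturbance occurs at time $s$. Then $Z_i(t)\le Z'_i+G_s$, with $Z'_i$ taken at step $s$. By independence, item (1) and \eqref{e.spill}, each of the $T_i$ values of $s$ contributes at most
$$
2\big(2e^2p_i\Phi_i+100\,p_i\Theta_{i-1}\big).
$$
Adding these contributions and using $p_iT_i=\rho$, we obtain
\begin{equation}\label{e.Theta}
\Theta_i\le33\rho\,\Phi_i+200\rho\,\Theta_{i-1}.
\end{equation}

\smallskip
\emph{Conclusion.} Assume $\Theta_{i-1}\le\Phi_i/1000$, which is true for $i=0$. Then \eqref{e.Theta} gives $\Theta_i\le34\rho\Phi_i$, and \eqref{e.Phi} gives $\Phi_i\le3\Phi_{i+1}+0.4\,\Phi_i$. Hence
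$$
\Phi_i\le5\Phi_{i+1}\qquad\text{and}\qquad\Theta_i\le170\rho\,\Phi_{i+1}\le\Phi_{i+1}/1000.
$$
By induction these hold for all $i\le j$. In particular $\Phi_j\le5$, whatever the horizon. Jensen's inequality gives $\EE|w_j(t)|\le\log5<2$.
\end{proof}

\subsection{The measure and the cocycle}\label{ss.measure}

\begin{proof}[Proof of Theorem~\ref{t.example}]
Given $(x_0,x_1,\dots)$, regard $x_1,x_2,\dots$ as past inputs, the most recent first. Compute all the orders by the functions of Lemma~\ref{l.range}. Let $g(x)>0$ be the probability that the law of the clock and \eqref{e.signal} then assign to the symbol $x_0$. Two sequences with the same first $k$ symbols give the same $o_i$ whenever $R_i<k$. Hence, for $J=1/g$,
$$
\osc_k\le10\sum_{i:\,R_i\ge k}b_i=O(k^{-1/2}),\qquad k\ge1.
$$

Fix the homomorphism $\mathbb F\to\GL$ that sends $\mathbf a$ to $\operatorname{diag}(2,4,\dots,2^d)$ and $\mathbf b$ to the Cauchy matrix $(1/(i+j))_{i,j}$. All minors of the latter are non-zero. By \eqref{e.score}, the reading of level $0$ depends only on $x_1,\dots,x_{T_0}$. If the clock of $x_0$ is $0$ and this reading is a letter, let $A(x)$ be the image of that letter. Otherwise let $A(x)=\id$. Since $A$ depends on finitely many coordinates, it is continuous and has continuous holonomies.

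To see that $A$ is simple, let $u_e$ be the word of length $T_0+1$ with clocks $0,*,\dots,*$ and all signals equal to the letter $e$. Let $p$ repeat $u_{\mathbf a}$. Obtain $z$ from $p$ by replacing the block that starts at $0$ with $u_{\mathbf b}$. Then $A(f^nz)=A(f^np)$ for $n\ne0$, so the holonomies in the definition of $\psi$ are trivial. Thus $B$ and $\psi$ are the images of $\mathbf a$ and $\mathbf b$, and they satisfy pinching and twisting.

Next we bound the displacement of the walk. The product $w_{-1}w_0\cdots w_j$ changes in only two ways. It is multiplied on the right by a letter when level $j+1$ hands one down, and by $w_j^{-1}$ when level $j$ is reset. By Proposition~\ref{p.stable}, its expected displacement in one step is at most $p_{j+1}+2p_j\le3p_j$. Therefore
$$
\EE\,\big|w_{-1}(t)^{-1}w_{-1}(t+n)\big|\le4(j+1)+3np_j.
$$
Taking $j=\lceil\log_{100}n\rceil$, this is $O(\log n)$, uniformly in $t$.

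Extend the input to times $t\le0$ by a fixed symbol, and average the laws of the points $x=(y_{t-k})_{k\in\ZZ}$ over $1\le t\le N$. These averages are tight, because the clocks have a fixed law and $\cO$ is finite. Let $\bar\mu$ be a limit point as $N\to\infty$. It is invariant. The function $g$ is continuous, and by Lemma~\ref{l.range} the transition probabilities at time $t$ converge to it uniformly as $t\to\infty$. So $1/g$ is a Jacobian for $\bar\mu$.

For $x=(y_{t-k})_k$ and $t\ge n+T_0$, the matrix $A^n(x)$ is the image of $w_{-1}(t-n)^{-1}w_{-1}(t)$. Since $A^n$ is continuous and takes finitely many values,
$$
\int\big|\log\|A^n(x)^{\pm1}\|\big|\,d\bar\mu(x)=O(\log n).
$$
Hence all Lyapunov exponents vanish $\bar\mu$-almost everywhere.

Up to null sets, invariant sets are measurable with respect to $x_1,x_2,\dots$. Thus almost every ergodic component $\mu$ of $\bar\mu$ has Jacobian $1/g$ and zero exponents. Such a $\mu$ is positive on cylinders because $g>0$, and $\Delta_n=O(\log n)$ by Lemma~\ref{l.osc}.
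\end{proof}

\appendix
\section{Extensions and applications}

\subsection{Explicit gaps under bounded distortion}

Suppose \eqref{e.bounded} holds, as it does in \cite{AV}. Then $\Delta_n\le\log K$ and $\beta\ge K^{-1}\min_{s\in S}\mu[s]$. In Proposition~\ref{p.gap}, take $n$ to be the first integer larger than $(K^2/\min_{s\in S}\mu[s])^{6400}$. This gives
$$
\lambda_\ell-\lambda_{\ell+1}\ge\frac1{64L}\Big(K^{-2}\min_{s\in S}\mu[s]\Big)^{6400}.
$$
So each gap is bounded below by a fixed power of $1/K$ and of the measures of finitely many cylinders, which depend only on the cocycle.

\subsection{Measures without product structure}\label{ss.singular}

Choose a positive probability vector $\nu$ on $\NN$ and signs $\chi:\NN\to\{\pm1\}$ with $\sum_a\nu(a)\chi(a)=0$. Let
$$
g(x)=\nu(x_0)\Big(1+\sum_{i\ge1}\frac{4^{-i}}{\sqrt i}\,\chi(x_0)\chi(x_1)\cdots\chi(x_{16^i})\Big).
$$
As in Section~\ref{ss.measure}, there is an ergodic measure $\mu$ with Jacobian $1/g$. Its oscillations are finite and $O((k\log k)^{-1/2})$, so Theorem~\ref{t.osc} applies.

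Take two futures that differ only at $x_0$, where they have opposite signs. For $k\ge2$ and any common $x_{-k+1},\dots,x_{-1}$, compare the two conditional laws of $x_{-k}$. The terms of $g$ with $16^i\ge k$ change sign, and the first of them is at least three times the sum of the others in absolute value. So these laws are at total variation distance at least $c(k\log k)^{-1/2}$, for some $c>0$. The Hellinger affinity of the two laws of $x_{-n}\cdots x_{-1}$ is then at most
$$
\prod_{k=2}^n\Big(1-\frac{c^2}{2k\log k}\Big),
$$
which tends to $0$. Thus the conditional measures on the two local stable sets are mutually singular, and $\chi(x_0)$ is almost surely determined by the other coordinates. Since $g>0$, it follows that $\mu$ is not equivalent to the product of its past and future marginals.

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. Margulis, G. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995).

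\bibitem{AV} A. Avila, M. Viana, Simplicity of Lyapunov spectra: a sufficient criterion, \emph{Port. Math.} 64 (2007).

\bibitem{BPV} L. Backes, M. Poletti, P. Varandas, Y. Lima, Simplicity of Lyapunov spectrum for linear cocycles over non-uniformly hyperbolic systems, arXiv:1612.05056.

\bibitem{BF} U. Bader, A. Furman, Lyapunov spectrum via boundary theory I, arXiv:2504.09731.

\bibitem{BHS} N. Berger, C. Hoffman, V. Sidoravicius, Non-uniqueness for specifications in $\ell^{2+\epsilon}$, \emph{Ergodic Theory Dynam. Systems} 38 (2018).

\bibitem{BV} C. Bonatti, M. Viana, Lyapunov exponents with multiplicity 1 for deterministic products of matrices, \emph{Ergodic Theory Dynam. Systems} 24 (2004).

\bibitem{BK} M. Bramson, S. Kalikow, Nonuniqueness in $g$-functions, \emph{Israel J. Math.} 84 (1993).

\bibitem{DM} J. DeWitt, D. Mitsutani, Coexistence of measures with simple Lyapunov spectrum for fiber-bunched cocycles, arXiv:2308.11582.

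\bibitem{DS} P. Diaconis, L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, \emph{Ann. Appl. Probab.} 6 (1996).

\bibitem{Ga} P. G\'acs, Reliable cellular automata with self-organization, \emph{J. Stat. Phys.} 103 (2001).

\bibitem{GM} I. Gol'dsheid, G. Margulis, Lyapunov indices of a product of random matrices, \emph{Russian Math. Surveys} 44 (1989).

\bibitem{Go} S. Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, \emph{Tunis. J. Math.} 4 (2022).

\bibitem{GR} Y. Guivarc'h, A. Raugi, Products of random matrices: convergence theorems, \emph{Contemp. Math.} 50 (1986).

\bibitem{JO} A. Johansson, A. \"Oberg, Square summability of variations of $g$-functions and uniqueness of $g$-measures, \emph{Math. Res. Lett.} 10 (2003).

\bibitem{JOP} A. Johansson, A. \"Oberg, M. Pollicott, Unique Bernoulli $g$-measures, \emph{J. Eur. Math. Soc.} 14 (2012).

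\bibitem{KV} V. Kaimanovich, A. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983).

\bibitem{Pe} A. P\'eneau, Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions, arXiv:2402.05751.

\bibitem{PV} M. Poletti, M. Viana, Simple Lyapunov spectrum for certain linear cocycles over partially hyperbolic maps, arXiv:1610.05294.

\end{thebibliography}

\end{document}
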